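\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}\newcommand{\oram}{r_{odd}}

\title{Odd Ramsey numbers of $K_{2,t}$ to within one color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{odd Ramsey number} $\oram(G,H)$ is the least number of colors in an edge-coloring of $G$ under which each copy of $H$ has some color on an odd number of its edges. Crawford, Heath, Henderschedt, Schwieder, and Zerbib proved that $\oram(K_{n,n},K_{2,t})=\frac nt+o(n)$. We show that, for large $n$, this number lies between $\lfloor \frac nt\rfloor+1$ and $\lceil \frac nt+\frac12\rceil$. We find its exact value for $t\le4$, and for more than half of the residues of $n$ modulo $t$ in general. For every $t\ge3$, a divisibility obstruction makes the lower bound strict infinitely often. We also prove that $\oram(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,t})=\frac nt+o(n)$ for all $k,t\ge2$.
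\end{abstract}

\section{Introduction}

The generalized Ramsey problem of Erd\H{o}s and Shelah asks how few colors suffice to color the edges of a host graph $G$ when each copy of $H$ must see a prescribed number of colors (see \cite{EG}). In its parity version, each copy of $H$ must instead have an \emph{odd color class}, that is, a color appearing on an odd number of its edges. The least number of colors that suffices is the \emph{odd Ramsey number} $\oram(G,H)$.

These numbers arose in Alon's work on graph-codes \cite{Alon}. For $G=K_n$, they have been studied for complete bipartite graphs \cite{BDLP} and Hamilton cycles \cite{BDLP2}, and a recent preprint \cite{cliques} gives a subpolynomial bound for cliques. For bipartite hosts, Bennett, Heath, and Zerbib \cite{BHZ} proved $\oram(K_{n,n},K_{2,2})=\frac n2+o(n)$. Crawford, Heath, Henderschedt, Schwieder, and Zerbib \cite{CHHSZ} then showed
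\[
\oram(K_{n,n},K_{2,t})=\frac nt+o(n)\qquad\text{and}\qquad \oram\big(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,2}\big)=\frac n2+o(n),
\]
where $\cK$ denotes a complete $k$-partite $k$-uniform hypergraph. Their error terms have order $n^{1-\varepsilon}$ for a small $\varepsilon>0$, and we know of no better ones. We reduce the gap in the first result to at most one color.

\begin{theorem}\label{main}
For every $t\ge2$ and all sufficiently large $n$,
\[\Big\lfloor \frac nt\Big\rfloor+1\le \oram(K_{n,n},K_{2,t})\le\Big\lceil \frac nt+\frac12\Big\rceil .\]
\end{theorem}

The bounds coincide when the remainder of $n$ modulo $t$ is at most $t/2$. When they differ, either one can be the truth.

\begin{theorem}\label{exact}
Let $t\ge3$, and let $n\equiv-1\pmod t$ be sufficiently large. If $t-1$ divides $n$ and $n$ is congruent to $0$ or $-2$ modulo $t+1$, then $\oram(K_{n,n},K_{2,t})=\frac{n+1}t$. Otherwise $\oram(K_{n,n},K_{2,t})=\frac{n+1}t+1$.
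\end{theorem}

This settles $t\le4$ for large $n$. The value is $\lfloor n/t\rfloor+2$ if $t=3$ and $n\equiv5\pmod 6$, or if $t=4$, $n\equiv3\pmod4$, and $n\not\equiv3,15\pmod{60}$. In all other cases with $t\le4$ it is $\lfloor n/t\rfloor+1$. For $t\ge5$ we do not decide between the two values for the remaining residues. Our last result contains both theorems of \cite{CHHSZ}.

\begin{theorem}\label{hyp}
For all $k,t\ge2$ there is $\eta>0$ such that
\[\oram\big(\cK^{(k)}_{n,\dots,n},\cK_{1,\dots,1,2,t}\big)=\frac nt+O(n^{1-\eta}).\]
\end{theorem}

The lower bound in Theorem \ref{main}, the basic monochromatic tile, and its encoding as a set of pairs come from \cite{CHHSZ}. There an almost perfect packing of tiles is found by the conflict-free matching method \cite{DP22,GJKKL,JMS}. We need a perfect packing, and we follow the plan of Delcourt and Postle for high-girth designs \cite{DPrefined,DPgirth}: a random reserve, an absorber for every possible leftover, and girth boosters, which go back to Kwan, Sah, Sawhney, and Simkin \cite{KSSS}. Their absorbers are for cliques in non-partite hosts (a tripartite version for triangles is stated in \cite{LP}), so we construct the ones we need. We also choose the boosters as part of the matching instead of embedding them beforehand, which shortens the analysis.

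Section \ref{method} states the matching theorem. Theorems \ref{main}, \ref{exact}, and \ref{hyp} are proved in Sections \ref{pmain}, \ref{pexact}, and \ref{phyp}.

\section{Conflict-free matchings with reserves}\label{method}

For a hypergraph, $\Delta$ is the maximum degree, $\Delta_i$ is the maximum number of edges containing $i$ given vertices, and a superscript $(j)$ selects the edges of size $j$.

Let $P,Q,R$ be disjoint sets and let $\cH=\cH_1\cup\cH_2$. The edges of $\cH_1$ lie in $P\cup Q$. Each edge of $\cH_2$ has one vertex in $P$ and the others in $R$. A \emph{conflict system} $\cC$ is a family of matchings of $\cH$ of size at least two, viewed as a hypergraph on $E(\cH)$. Assume that all edges and conflicts have size at most $\ell$, where $\ell\ge2$. We use the following case of \cite[Theorem 2.10]{DPgirth}. See also \cite[Section 2.1]{JMS}, where that theorem is related to the Tripartite Matching Theorem.

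\begin{theorem}[\cite{DPgirth}]\label{blackbox}
For all $\ell\ge2$ and $\beta\in(0,1)$ there is $\alpha>0$ such that the following holds for large $d$. Suppose that
\begin{itemize}
\item $\cH_1$ is $\ell$-uniform, $\Delta(\cH_1)\le d$, and its degrees in $P$ are at least $d-d^{1-\beta}$;
\item the degrees of $\cH_2$ are at least $d^{1-\alpha}$ in $P$ and at most $d$ in $R$;
\item $\Delta_2(\cH)\le d^{1-\beta}$ and $\Delta(\cC^{(2)})\le d^{1-\beta}$;
\item $\Delta(\cC^{(j)})\le\alpha d^{j-1}\log d$ and $\Delta_i(\cC^{(j)})\le d^{j-i-\beta}$ for $2\le i<j\le\ell$.
\end{itemize}
Then $\cH$ has a matching that covers $P$ and contains no conflict.
\end{theorem}

A weighted form is more convenient. Allow repeated edges, give each edge a weight $w(e)\ge n^{-\ell}$, and count degrees with these weights. For a set $M$ of edges and $j>|M|$, put
\[w_j(M)=\sum_{M\subset C\in\cC^{(j)}}\ \prod_{e\in C\setminus M}w(e).\]

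\begin{lemma}\label{weighted}
For every $\ell$ there is $\eta\in(0,1)$ such that, for large $n$, the following conditions give a matching that covers $P$ and contains no conflict.
\begin{enumerate}
\item[(M1)] The degrees of $\cH_1$ in $P\cup Q$ are $1+O(1/n)$.
\item[(M2)] The degrees of $\cH_2$ are $\Omega(n^{-\eta})$ in $P$ and $O(1)$ in $R$.
\item[(M3)] The edges containing any two given vertices have total weight $O(1/n)$.
\item[(M4)] For $1\le|M|<j$ we have $w_j(M)=O(1)$, and $w_j(M)=O(1/n)$ if $|M|\ge2$ or $j=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the weights in $\cH_2$ by a constant so that the degrees in $R$ are at most $1$. Replace each edge $e$ by $\lfloor n^{\ell+1}w(e)\rfloor=(1-O(1/n))n^{\ell+1}w(e)$ copies, and pad each copy to size $\ell+1$ with private vertices, added to $Q$ or $R$. Let every lift of a conflict be a conflict. Apply Theorem \ref{blackbox} with $\ell+1$ in place of $\ell$, with $d=\lceil(1+n^{-2/3})n^{\ell+1}\rceil$, and with $\beta=1/(2\ell+2)$. Since $d^{-\beta}=\Theta(n^{-1/2})$, its hypotheses hold for $\eta=\min\{\alpha,1/2\}$.
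\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

Let $X,Y$ be the sides of $K_{n,n}$, and call a copy of $K_{2,t}$ \emph{bad} if it has no odd color class. We recall the lower bound from \cite{CHHSZ}, since we will need its equality case. Consider an $r$-coloring without bad copies. Two vertices \emph{agree at} $v$ if their edges to $v$ have the same color. No pair agrees at $t$ vertices. For integers $m$ we have $\binom m2\ge(t-1)m-\binom t2$, with equality exactly when $m\in\{t-1,t\}$. Summing over the degrees of the vertices of $X$ in all colors gives
\begin{equation}\label{lower}
n\Big((t-1)n-r\binom t2\Big)\le(t-1)\binom n2,\qquad\text{that is,}\qquad tr\ge n+1.
\end{equation}

By monotonicity in $n$, the upper bound follows if $r$ colors suffice for $n=tr-\lceil t/2\rceil$ and all large $r$. We work more generally with $n=tr-q$, where $1\le q\le t$. Implicit constants depend only on $t$. Let $N$ be a set of $r$ colors. Let $G$ be the graph on $V=X\cup Y\cup N$ consisting of all pairs not inside $N$. We call $X,Y,N$ its \emph{parts}.

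\begin{definition}
A \emph{piece} $T$ is a nonempty $K_{2,t}$-free subgraph of $K_{n,n}$ without isolated vertices, together with a color $c\in N$. The set $V(T)$ consists of its vertices and $c$. Its \emph{shadow} $\partial T\subseteq G$ consists of its edges, the pairs joining $c$ to its vertices, and the pairs of vertices with a common neighbor in $T$. A \emph{tile} is a piece whose graph is $K_{t+1,t+1}$ minus a perfect matching. For a tile, $|V(T)|=f:=2t+3$.
\end{definition}

For a family $\cS$ of pieces, let $V(\cS)=\bigcup_{T\in\cS}V(T)$ and
\[\delta(\cS)=|V(\cS)|-\sum_{T\in\cS}(|V(T)|-2).\]
A single piece has $\delta=2$. Call $\cS$ \emph{linear} if $|V(T)\cap V(T')|\le1$ for all distinct $T,T'\in\cS$. Call $\cS$ \emph{dense} if $2\le|\cS|\le2t$ and either $\delta(\cS)\le1$, or $\delta(\cS)=2$ and $\cS$ is linear. For disjoint families,
\begin{equation}\label{add}
\delta(\cS_1\cup\cS_2)=\delta(\cS_1)+\delta(\cS_2)-|V(\cS_1)\cap V(\cS_2)|.
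\end{equation}

\begin{claim}\label{dense}
Let $\cS$ be dense.
\begin{enumerate}
\item[(a)] If $\cS'\subset\cS$ is nonempty and not dense, then $\delta(\cS')\ge\delta(\cS)$, with equality only if $|\cS'|=1$ and $\cS$ is linear.
\item[(b)] If $\cS$ is split into two nonempty families, neither dense, then they share at least three vertices.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), $\delta(\cS')\ge2\ge\delta(\cS)$. Equality makes $\cS$, and hence $\cS'$, linear, so $|\cS'|=1$. If (b) fails, then \eqref{add} shows that the families share exactly two vertices and that both attain equality in (a). This contradicts linearity.
\end{proof}

\begin{claim}\label{good}
Suppose that a family of pieces with disjoint shadows covers $E(K_{n,n})$ and has no dense subfamily. Then the coloring it defines has no bad copy of $K_{2,t}$.
\end{claim}

\begin{proof}
Suppose $\{x,x'\}$ and $\{y_1,\dots,y_t\}$ span a bad copy. Form a multigraph on the colors by joining, for each $i$, the color of $xy_i$ to that of $x'y_i$. All its degrees are even. If $y_i$ gives a loop at $c$, then $xy_i$ and $x'y_i$ lie in the unique piece whose shadow contains $y_ic$, and this shadow contains $xx'$. So all loops come from one piece. As pieces are $K_{2,t}$-free, some edge is not a loop. Hence there is a cycle of length $s$ with $2\le s\le t$.

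This cycle gives a $K_{2,s}$ in which $s$ colors appear twice each. Let $U$ be the set of its $2s+2$ vertices and colors, and let $\cS$ be the family of pieces containing its edges, so $2\le|\cS|\le2t$. Each $T\in\cS$ contains $m_T\in\{1,2\}$ of these edges. Their ends and their color form a set $U_T$ with $|U_T|\ge m_T+2$. Since $|V(\cS)|\le|U|+\sum_T|V(T)\setminus U_T|$, we get
\[\delta(\cS)\le 2s+2-\sum_T(|U_T|-2)\le2.\]
If equality holds, then the sets $V(T)\setminus U_T$ are disjoint from each other and from $U$. Also, the $m_T$ edges form a star, so $U_T$ is a clique of $\partial T$. As shadows are disjoint, $\cS$ is then linear. Thus $\cS$ is dense in either case.
\end{proof}

A \emph{vector} is a real combination of pairs not inside $N$. We identify a graph with the sum of its edges, and write $\partial\cS=\sum_{T\in\cS}\partial T$. The \emph{degrees} of a vector at $v$ are the three sums of coefficients on pairs from $v$ to $X$, $Y$, and $N$. A vector is \emph{balanced} if, for some function $\omega$, its degrees are $\omega(v)(t,t,1)$ at $v\in X\cup Y$ and $\omega(v)(t+1,t+1,0)$ at $v\in N$. Counting pairs that meet $N$ then gives
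\begin{equation}\label{sums}
\textstyle\sum_X\omega=\sum_Y\omega=(t+1)\sum_N\omega.
\end{equation}
A balanced integer vector with integer $\omega$ is \emph{divisible}. The shadow of a tile $T$ is divisible, with $\omega$ the indicator of $V(T)$. A family $\cS$ of tiles \emph{decomposes} a graph $D$ if $\partial\cS=D$.

\begin{definition}
A \emph{starter} is a family of pieces together with a graph $J\subseteq G$ such that:
\begin{itemize}
\item the incidence graph between the pieces and $V$ has maximum degree $O(1)$ and girth greater than $4t$;
\item $J$ consists of the shadows of the pieces and some extra pairs inside $X$ or inside $Y$;
\item $\Delta(J)=O(1)$ and $G-J$ is divisible.
\end{itemize}
\end{definition}

\begin{lemma}\label{complete}
If $n$ is large and a starter exists, then $\oram(K_{n,n},K_{2,t})\le r$.
\end{lemma}

In Section \ref{starters} we construct a starter for $q=\lceil t/2\rceil$. Sections \ref{boosters}--\ref{conflicts} prove Lemma \ref{complete}.

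\subsection{The starter}\label{starters}

The graphs used here have equal sides, and we call the number of vertices on one side the \emph{size}. A vertex has \emph{type} $(\lambda,\mu)$ if its degree is $t-\lambda$ and exactly $t-\lambda-\mu$ vertices are at distance two from it. We use the following $K_{2,t}$-free graphs.
\begin{itemize}
\item $F_1=K_{t-1,t-1}$, whose vertices have type $(1,1)$.
\item For $t\ge3$, the graph $F_2$ given by $K_{t,t}$ minus a matching of $t-1$ edges. Each side has $t-1$ vertices of type $(1,0)$ and one of type $(0,1)$.
\item For $t\ge3$, the graph $F_3$ given by $K_{t,t}$ minus a perfect matching, whose vertices have type $(1,0)$.
\item For $t=2$, the cycles $C_6,C_8,C_{10}$, whose vertices have type $(0,0)$.
\end{itemize}
A \emph{plan} gives each color $O(1)$ abstract copies of these graphs. It also assigns each of their vertices, called \emph{positions}, to a vertex on the corresponding side of $K_{n,n}$, with $O(1)$ positions per vertex. Let $(\lambda(v),\mu(v))$ be the sum of the types assigned to $v$.

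\begin{claim}\label{plan}
Suppose that in some plan each color has total size congruent to $n$ modulo $t+1$, and that $\lambda(v)=q$ and $\mu(v)\ge1$ for all $v\in X\cup Y$. Suppose also that, on each side, the number of positions of each type and the sum $\sum_v(\mu(v)-1)$ are each either $0$ or $\Omega(n)$. Then a starter exists.
\end{claim}

\begin{proof}
Let $v$ have $s(v)$ positions. Their degrees sum to $ts(v)-q$, and their numbers of vertices at distance two sum to $ts(v)-q-\mu(v)$. The latter numbers have an even sum over $X$, so
\[\sum_{v\in X}(\mu(v)-1)\equiv\sum_{v\in X}(ts(v)-q-1)=n(n-1)-t\sum_{v\in X}(r-s(v))\pmod2.\]
The last sum is a multiple of $t+1$ by the condition on sizes, so the whole expression is even. The same holds for $Y$. We may therefore create abstract extra pairs on each side and assign $\mu(v)-1$ of their ends to each $v$.

Consider the incidence multigraph between $V$ and the abstract graphs and pairs, where each graph is also incident to its color. Classify incidences by part and type, treating ends of extra pairs as a separate type. Every nonempty class has $\Omega(n)$ members. We may exchange the $V$-ends of two incidences in one class. Among all multigraphs obtainable in this way, take one of maximum girth $g$ with the fewest $g$-cycles.

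Suppose $g\le4t$. Take an incidence $Bv$ on a $g$-cycle, and an incidence $B'v'$ of the same class at distance more than $4t$ from it. Exchanging $v$ and $v'$ destroys that cycle. A new cycle contains either an old path between the two incidences, or both new edges and an old $B$--$v$ path of length at least $g-1$. So it is longer than $g$, a contradiction.

Thus $g>4t$, and we obtain pieces and extra pairs, any two of which share at most one vertex. In $G-J$, a vertex $v\in X\cup Y$ has degrees $(r-s(v))(t,t,1)$. A color has the same multiple of $t+1$ as its degree to $X$ and to $Y$. Hence $G-J$ is divisible.
\end{proof}

\begin{claim}\label{half}
If $q=\lceil t/2\rceil$, then a starter exists.
\end{claim}

\begin{proof}
For $t=2$, spread $n$ copies of $F_1$ evenly over the colors, and assign one of their positions to each vertex. Give each color one cycle, chosen to make its total size congruent to $n$ modulo $3$. Spread the positions of the cycles evenly and apply Claim \ref{plan}.

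Now let $t\ge3$, so $q\ge2$. Choose $0\le b\le t$ with $b\equiv-n\pmod{t+1}$. Give each color $\lfloor b/2\rfloor$ copies of $F_1$, and one copy of $F_2$ if $b$ is odd. Its total size is then congruent to $n$. We need $qn$ positions with $\lambda=1$ on each side, and the number still missing is
\[m=qn-r(t-1)\lceil b/2\rceil\ge q(r-q)\ge r.\]
A bundle of $t+1$ copies of $F_1$ supplies $t^2-1$ such positions. A bundle of $t$ copies of $F_2$ and one of $F_3$ supplies $t^2$. Both have total size divisible by $t+1$. Write $m=m_1(t^2-1)+m_2t^2$ with integers $m_1,m_2\ge0$ and $r/3\le m_2t^2\le r/2$, and spread these numbers of bundles evenly over the colors.

Each side has at most $(t-1)r+r/2\le n$ positions of type $(1,0)$. Assign them to distinct vertices. Use the positions of type $(1,1)$ to bring every $\lambda(v)$ up to $q$, so that each vertex gets at least one of these. Spread the positions of type $(0,1)$ evenly. All three types occur $\Omega(n)$ times, and $\sum_v(\mu(v)-1)$ is at least the number of positions of type $(0,1)$. So Claim \ref{plan} applies.
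\end{proof}

\subsection{Boosters}\label{boosters}

When constructing gadgets we freely add \emph{new} vertices to the three parts. They will be mapped into $V$ later. The following construction adapts the boosters of \cite{KSSS,DPgirth}.

Let $T$ be a tile, let $a\in V(T)$, and let $a'$ be a new vertex in the same part. Let $I$ be the neighborhood of $a$ in $\partial T$. Take an $|I|$-regular bipartite graph $\Lambda$ of girth greater than $2t+1$, properly edge-colored by $I$, with sides $\Lambda_0,\Lambda_1$ and a node $o\in\Lambda_0$. Let $S_o=T-a$, and let $S_u$ be a new copy of $T-a$ for each other node $u$. For each edge $uv$ of color $b$, identify the copies of $b$ in $S_u$ and $S_v$. Write $aS_u$ and $a'S_u$ for the tiles obtained by adding the \emph{apex} $a$ or $a'$ in the role of $a$. The two families
\[\{aS_u:u\in\Lambda_0\}\cup\{a'S_u:u\in\Lambda_1\}\qquad\text{and}\qquad\{a'S_u:u\in\Lambda_0\}\cup\{aS_u:u\in\Lambda_1\}\]
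decompose the same graph, since each joins every copy of a vertex of $I$ once to $a$ and once to $a'$. We say that this step \emph{moves} $T=aS_o$ to $a'S_o$.

Let $e$ be empty or an edge of $\partial T$. Move the vertices of $V(T)\setminus e$ one after another, using new vertices at each step, and call the final tile $T'$. Collect the tiles with $u\ne o$ from all the first families into $\cN$, and those from all the second families into $\cP$. Then
\begin{equation}\label{exchange}
\partial T+\partial\cN=\partial T'+\partial\cP.
\end{equation}
Put $\Sigma=V(T)\cup V(T')$. The construction has two further properties.
\begin{enumerate}
\item[(E1)] A tile of $\cN\cup\cP$ meets $\Sigma$ in its apex, which is not in $e$, and in one more vertex exactly when its node is adjacent to $o$. These two vertices are then adjacent in its shadow.
\item[(E2)] The shadows in $\cN$ are disjoint and have no edge inside $V(T)$. The shadows in $\cP$ are disjoint and have no edge inside $V(T')$.
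\end{enumerate}
For (E2), an edge with an end outside $\Sigma$ occurs in only one step. The edges inside $\Sigma$ from the step moving $a$ are the pairs $a'b$ for $\cN$ and $ab$ for $\cP$, where $b\in I$. Such an edge determines its step, since $a'$ enters the moving tile after $b$, and $a$ leaves it before $b$.

When $e=\emptyset$, we call the result a \emph{booster} for $T$, with \emph{roots} $V(T)$. Its two \emph{states} are the \emph{off} state $\cN$ and the \emph{on} state $\cP\cup\{T'\}$. The shadows within each state are disjoint.

\begin{claim}\label{sparse}
Let $\cS$ be a nonempty family of at most $2t$ tiles from one state, and let $\rho$ be the number of roots in $V(\cS)$.
\begin{enumerate}
\item[(a)] $\cS$ is not dense, and $\delta(\cS)\ge\max\{2,\rho\}$.
\item[(b)] Let $\cS'$ be a nonempty family of other pieces. If $\cS'$ is not dense and $\cS\cup\cS'$ is dense, then $V(\cS)\cap V(\cS')$ contains a non-root.
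\end{enumerate}
\end{claim}

\begin{proof}
In each step, the nodes of the tiles in $\cS\setminus\{T'\}$, together with $o$, induce a forest. Delete $o$ and call the components \emph{branches}. A branch is \emph{loose} if it has no neighbor of $o$. Let $\kappa$ be the total number of loose branches. The sets $S_u$ of a branch with $m$ nodes cover $(f-2)m+1$ vertices. None of these is in $\Sigma$ if the branch is loose, and exactly one is otherwise. Distinct branches are disjoint outside $\Sigma$. Hence
\[\delta(\cS)=\begin{cases}|V(\cS)\cap\Sigma|+\kappa&\text{if }T'\notin\cS,\\ 2+\rho+\kappa&\text{if }T'\in\cS.\end{cases}\]
A branch with at least two nodes uses both apexes of its step. It follows that $\delta(\cS)\ge\rho$, with equality only if every tile of $\cS$ contains two roots.

Suppose $|\cS|\ge2$ and $\delta(\cS)\le2$. If $T'\in\cS$, then $\rho=\kappa=0$, so some tile of $\cP$ has a shadow edge inside $V(T')$, contrary to (E2). So $T'\notin\cS$. A branch with at least two nodes gives $\delta(\cS)\ge3$, as does a loose branch together with any other branch. Two branches that are not loose give distinct edges inside $\Sigma$, so again $\delta(\cS)\ge3$. This contradiction proves (a).

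If (b) fails, then \eqref{add} gives $\delta(\cS\cup\cS')\ge\delta(\cS')+\delta(\cS)-\rho\ge\delta(\cS')$. By Claim \ref{dense}(a), equality holds throughout, $\cS\cup\cS'$ is linear, and $\cS'$ is a single piece. This piece contains all $\rho$ roots, and so shares two vertices with each tile of $\cS$, a contradiction.
\end{proof}

\subsection{The absorber}

Let $U,U'$ be parts, not both $N$. A $U\times U'$ matrix is a combination of ordered pairs, and it gives a vector when we forget the order. We allow loops here, and count them twice in degrees. For $u,a\in U$ and $v,b\in U'$, define the \emph{rectangle}
\[[u,a;v,b]=(u,v)-(u,b)-(a,v)+(a,b).\]
All its degrees are zero. If $u,a,v,b$ are distinct, it is the alternating sum of the shadows of four tiles that differ only at the two ends of one shadow edge.

A loopless integer vector $z$ with all degrees zero is a sum of five integer matrices $W$, one for each choice of $\{U,U'\}$, with zero row and column sums and $|W(u,v)|\le|z(uv)|$. This is clear for $U\ne U'$. For $U=U'$, split the pairs into closed walks with alternating signs, and use the vertices of each walk alternately as rows and columns.

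We first absorb one graph, by splitting and elimination as in \cite{Keevash,DKP}.

\begin{claim}\label{single}
For every divisible graph $D$ there is a graph $A_D$, with no edge inside $V(D)$, such that $A_D$ and $A_D\cup D$ have tile decompositions. Moreover, any two vertices of $D$ lying in a common tile of these decompositions are adjacent in $D$.
\end{claim}

\begin{proof}
By \eqref{sums}, some integer combination of tile shadows has the same $\omega$ as $D$: take $\sum_N\omega$ copies of one tile, and adjust by differences of tiles that differ in one vertex. The remainder has zero degrees. Each of its five matrices equals $\sum_{u,v}W(u,v)[u,a;v,b]$, where $a,b$ are new. Thus $D$ is a sum of shadows of positive and negative tiles. Call all vertices used so far \emph{old}.

Using \eqref{exchange}, replace each tile by the on state minus the off state of its own new booster. Now every pair with a new end lies in at most one negative shadow. By (E1), each tile has at most two old vertices, and if it has two, they are adjacent in its shadow.

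For each old pair $e$, match every negative tile $T_2$ through $e$ with a distinct positive tile $T_1$ through $e$. One positive tile is left over if $e\in D$, and none otherwise. Matched tiles come from different boosters, so they meet only in $e$. There is an isomorphism $T_1\to T_2$ preserving parts and fixing both ends of $e$. We may therefore move $T_1$ and $T_2$ to a common new tile $T'$ through $e$, by constructions that share only $V(T')$. By \eqref{exchange},
\[\partial T_1-\partial T_2=\partial(\cP_1\cup\cN_2)-\partial(\cN_1\cup\cP_2).\]
Make this substitution for each matched pair. By (E2), the shadows in $\cN_1\cup\cP_2$ are disjoint. Their only edges without a newly created end are those of $\partial T_2-e$. By (E1), each substituted tile has at most one old vertex. So at the end the negative tiles decompose a graph $A_D$ with no old pair, and the positive tiles decompose $A_D\cup D$. Only the leftover tiles have two old vertices.
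\end{proof}

We need two standard facts.

\emph{Flows.} Every finite set carries a graph of absolutely bounded degree in which at least $|S|$ edges leave each set $S$ of at most half the vertices (see \cite{Bol}). We call it an \emph{expander}. By the max-flow min-cut theorem, an integer function on its vertices with sum zero and absolute values at most $m$ is the net outflow of an integer flow with absolute values at most $m$.

\emph{Greedy embedding.} Let $1\le\Delta=o(n)$. Suppose we have a forbidden graph on $V$ of maximum degree $O(\Delta)$, and gadgets of bounded size, each consisting of a nonempty set of roots in $V$ and some new vertices. Suppose each vertex is a root $O(\Delta)$ times. Then the gadgets can be embedded in $V$, each injectively and preserving parts, so that each vertex is used $O(\Delta)$ times, and the pairs inside gadgets that involve a new vertex map to distinct pairs that are not forbidden. To see this, embed the vertices one at a time, avoiding vertices already chosen $C\Delta$ times. For a large constant $C$ there are at most $r/2$ of these, and only $O(\Delta)$ other choices are excluded at each step.

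Fix $\gamma\in(0,1)$ and a graph $R\subseteq G-J$ with $\Delta(R)=O(n^{1-\gamma})$. Put $h=\lceil n^{1-\gamma/2}\rceil$.

\begin{claim}\label{integral}
There is a multiset of signed tile shadows and rectangles on $V$, with each vertex in $O(h\log n)$ of them, such that for every divisible $L\subseteq R$ some submultiset sums to $-L$.
\end{claim}

\begin{proof}
We express $L$ using a fixed list of shadows and rectangles, with a fixed bound on each integer coefficient. The multiset then consists of that many copies of each, with both signs. Put $\Delta=n^{1-\gamma}$.

Fix a tile $T_c$ of each color $c$. Fix expanders on $X$ and $Y$, and for each of their edges $uu'$ fix two tiles that differ only in replacing $u$ by $u'$. Choose these so that each vertex lies in $O(1)$ tiles. Subtract $\sum_c\omega(c)\partial T_c$ from $L$. The new $\omega$ vanishes on $N$, has values $O(\Delta)$, and sums to zero on $X$ and on $Y$ by \eqref{sums}. Flows in the expanders cancel it, using the paired tiles with coefficients $O(\Delta)$. The remainder $z$ has zero degrees, and $|z(uv)|\le m(uv)$, where $m$ is a fixed multigraph of maximum degree $O(\Delta)$. It suffices to treat one of its five matrices $W$.

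Choose $H\subseteq U$ and $H'\subseteq U'$ of size $h$, and maps $\pi:V\to H$ and $\pi':V\to H'$ with fibers of size $O(n/h)$. Create $m(uv)$ \emph{units} for each $(u,v)\in U\times U'$, and give each unit an independent uniformly random pair $(a,b)\in H\times H'$. Subtracting the rectangles $[u,a;v,b]$, $[u,\pi u;b,\pi'u]$, and $[a,\pi v;v,\pi'v]$ from $(u,v)$ leaves
\[(\pi u,b)+(a,\pi'v)-(a,b)\]
plus terms depending only on $u$ or only on $v$. Since $n\Delta\le h^2$, each entry of $H\times H'$ occurs in this display for $O(1)$ units in expectation. By Chernoff's bound we can fix the choices so that each occurs $O(\log n)$ times. Each vertex then lies in $O(h\log n)$ of these rectangles. Write $W$ as a combination of units with coefficients in $\{0,\pm1\}$, and subtract the corresponding rectangles. The terms depending on one vertex cancel, because $W$ has zero row and column sums. We are left with an $H\times H'$ matrix $W'$ with zero row and column sums and entries $O(\log n)$.

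Let $H=\{a_1,\dots,a_h\}$, and fix an oriented expander on $H'$. Row $a_i$ of $W'$ is the net outflow of an integer flow $\phi_i$ with values $O(\log n)$. The average $\bar\phi$ of these flows has zero net outflow. By the integrality theorem for flows, $\phi_1+\dots+\phi_i-i\bar\phi$ can be rounded to an integer flow $\psi_i$ with the same net outflow, changing each value by less than $1$. Here $\psi_0=\psi_h=0$. Replacing $\phi_i$ by $\psi_i-\psi_{i-1}$, we may therefore assume $\sum_i\phi_i=0$. Assign a vertex $a_{bb'}\in H$ to each expander edge $bb'$, using each vertex $O(1)$ times. Then
\[W'=\sum_i\sum_{bb'}\phi_i(bb')\,[a_i,a_{bb'};b,b'].\]
Each vertex lies in $O(h)$ of these rectangles, and their coefficients are $O(\log n)$.
\end{proof}

\begin{claim}\label{omni}
There are a graph $A\subseteq G-J-R$ and a family $\cF$ of tiles such that $A\cup L$ is decomposed by a subfamily of $\cF$ for every divisible $L\subseteq R$. Each vertex lies in $O(h\log n)$ tiles of $\cF$, and any two vertices lie together in $O(1)$ of them.
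\end{claim}

\begin{proof}
For a pair or loop $e$ we define graphs $e^-$ and $e^+$, the anti-edges and fake edges of \cite{DPrefined}. Each of their edges has a new end, and both $e^-+e$ and $e^+-e$ are divisible. For a pair, let $e^-=\partial T-e$, where $T$ is a tile with $e\in\partial T$ whose other vertices are new. Obtain $e^+$ from a copy of $e^-$ by replacing each edge $g$ by its own $g^-$. For a loop, take new $a,b$ in the part of $u$ and put $(uu)^\pm=(ua)^\pm\cup(ub)^\pm\cup(ab)^\mp$.

Call the edges of $R$ and the members of the multiset in Claim \ref{integral} \emph{items}. Each item is a sum of $O(1)$ \emph{terms} of the form $\pm e$. For each $e$, place an expander on all terms equal to $\pm e$. For each edge of this expander create one copy of $e^+$ and one of $e^-$. Embed all these graphs greedily in $G-J-R$, and let $A_0$ be their union.

Given a divisible $L\subseteq R$, declare its edges and a submultiset summing to $-L$ to be \emph{active}. For each $e$, the signs of the active terms $\pm e$ sum to zero. So there is a flow with values in $\{0,\pm1\}$ whose net outflow is the sign at each active term and zero at the others. If an expander edge carries flow, give its $e^-$ to the sending term and its $e^+$ to the receiving term. Otherwise give both to one end.

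For each item, let $D$ be the union of the graphs given to its terms, together with the item itself if it is an edge of $L$. Modulo divisible vectors, an active item has received its own negative, and an inactive item has received zero. Since shadows of tiles and rectangles are divisible, every $D$ is divisible. These graphs partition $A_0\cup L$.

As $L$ varies, each item has $O(1)$ possible graphs $D$, each of bounded size. For every nonempty one, greedily embed a graph $A_D$ from Claim \ref{single}, rooted at $V(D)$ and avoiding $J\cup R\cup A_0$. Let $A$ be the union of $A_0$ and all the $A_D$, and let $\cF$ consist of the tiles of both decompositions for every $D$. To decompose $A\cup L$, use the decomposition of $A_D\cup D$ for the graphs $D$ selected by $L$, and that of $A_D$ for the rest. The bound for single vertices comes from the embedding. Two vertices of a tile either include a new vertex of its gadget or form an edge of its $D$, and each case occurs for $O(1)$ gadgets.
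\end{proof}

\subsection{The hypergraph $\cH$}

Fix one booster, with $m$ non-roots. Let $\ell\ge2t$ exceed both its number of vertices and the number of edges of $\partial\cN$. Take $\eta$ from Lemma \ref{weighted}, and put $\gamma=\eta/\ell^2$ and $p=n^{-\gamma}$.

Keep each edge of $G-J$ independently with probability $p$. By Chernoff's bound, some outcome $R_0$ has maximum degree $O(pn)$ and the following property: for every set $S$ of at most $\ell$ vertices, each part has $\Omega(p^\ell n)$ vertices joined in $R_0$ to all their $G$-neighbors in $S$. Greedily add a copy of $e^-$ for each $e\in R_0$. This gives a divisible graph $R\subseteq G-J$ with $\Delta(R)=O(pn)$. Take $A$ and $\cF$ from Claim \ref{omni}, and put $G'=G-J-R-A$. The case $L=\emptyset$ shows that $A$ is divisible and has maximum degree $O(h\log n)=o(n)$. So $G'$ is divisible and $\Delta(G-G')=o(n)$.

Two distinct vertices are \emph{close} if they lie in a connected union of at most $2t$ starter pieces. Each vertex is close to $O(1)$ others. We use two kinds of \emph{objects}.
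\begin{itemize}
\item A \emph{free tile} is a tile containing at most one close pair. Its hyperedge is its shadow. It has no roots, and its only state consists of itself.
\item A \emph{placed booster} is an embedding in $V$ of the booster for some $T\in\cF$, fixing the roots, in which no non-root is close to another vertex of the booster. Its hyperedge consists of the element $T$ and the edges of $\partial\cN$.
\end{itemize}
Let $P=E(G')\cup\cF$ and $Q=\emptyset$, and identify $R$ with its edge set. Let $\cH_1$ consist of the objects whose hyperedges lie in $P$. Let $\cH_2$ consist of those with one element in $P$ and the rest in $R$. From now on we consider only these objects.

In $\cH_2$, give free tiles weight $n^{2-f}$ and boosters weight $n^{-m}$. Each $T\in\cF$ has $\Theta(n^m)$ placed boosters in $\cH_1$, and we give them equal weights with sum $1$. The next claim, a regularity boost in the sense of \cite{GKLO}, supplies the remaining weights.

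\subsubsection{Proving condition (M1)}

\begin{claim}
The free tiles in $\cH_1$ can be given weights $\Theta(n^{2-f})$ so that every edge of $G'$ has degree exactly $1$ in $\cH_1$.
\end{claim}

\begin{proof}
For a real weighting $\phi$ of tiles, write $\partial\phi=\sum_T\phi(T)\partial T$. All norms are maximum norms. We first show that for every balanced vector $z$ on $E(G)$ with $\|z\|\le1$ there is $\phi$ with
\begin{equation}\label{approx}
\|\phi\|=O(n^{2-f})\qquad\text{and}\qquad\|z-\partial\phi\|=O(1/n).
\end{equation}
Here $\|\omega\|=O(n)$. Let $\nu$ be the uniform distribution on all tiles, and let $\nu_v$ be the uniform distribution on tiles containing $v$. After subtracting $(\sum_N\omega)\partial\nu$, we may assume by \eqref{sums} that $\omega$ sums to zero on each part. For $v$ in a part $U$, let $\theta_U=O(1/n)$ be the probability that a tile drawn from $\nu_v$ contains a given other vertex of $U$. The weighting $\sum_U\sum_{v\in U}\omega(v)\nu_v/(1-\theta_U)$ has total weight $\omega(u)$ at every vertex $u$. Both weightings used have norm $O(n^{2-f})$. So we may assume that $z$ has zero degrees and norm $O(1)$.

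Now $z$ is a sum of five real matrices $W$ with zero row and column sums, where for $U=U'$ we take $W(u,v)=z(uv)/2$. Each satisfies
\[W=\frac1{|U||U'|}\sum_{u,a\in U}\sum_{v,b\in U'}W(u,v)[u,a;v,b].\]
Terms with a repeated vertex contribute $O(1/n)$ to each edge of $G$. Write each other rectangle as an alternating sum of four tile shadows, averaged over all $\Theta(n^{f-2})$ ways to do so. A given tile occurs for $O(n^2)$ rectangles, so it receives weight $O(n^{2-f})$. This proves \eqref{approx}.

Suppose now that $z$ is supported on $G'$. An edge of $G'$ lies in the shadows of only $o(n^{f-2})$ tiles outside $\cH_1$. If we restrict $\phi$ to the free tiles of $\cH_1$, then $z-\partial\phi$ is balanced, is supported on $G'$, and has norm at most $1/2$. Iterating, we see that every balanced $z$ on $G'$ equals $\partial\phi$ for a weighting $\phi$ of these tiles with $\|\phi\|=O(n^{2-f}\|z\|)$.

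Let $z_0$ record the total weight of boosters of $\cH_1$ on each edge of $G'$. It is a combination of tile shadows, so it is balanced. Every edge of $\partial\cN$ has a non-root end, so $\|z_0\|=O(h\log n/n)=o(1)$.

For each of the five kinds of pairs in $G$, a tile shadow contains a fraction $(1+O(1/n))t(t+1)/n^2$ of them. By symmetry, every edge of $G$ lies in $(1+O(1/n))d$ tile shadows, for some $d=\Theta(n^{f-2})$. Let $\phi_0$ give weight $1/d$ to each free tile of $\cH_1$. Then $G'-z_0-\partial\phi_0$ is balanced, is supported on $G'$, and has norm $o(1)$. It therefore equals $\partial\phi$ with $\|\phi\|=o(1/d)$, and $\phi_0+\phi$ is the required weighting.
\end{proof}

\subsubsection{Proving conditions (M2) and (M3)}

\begin{claim}\label{spread}\leavevmode
\begin{enumerate}
\item[(a)] The objects containing three given vertices, not all as roots, have total weight $O(1/n)$.
\item[(b)] For a family $\cS$ of $s$ tiles, where $1\le s\le2t$, the objects with a state containing $\cS$ have total weight $O(n^{-(f-2)s})$.
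\end{enumerate}
\end{claim}

\begin{proof}
Both statements are immediate for free tiles. For boosters, fix in one of $O(1)$ ways the roles of the $v$ given vertices, and suppose $\rho$ of them are roots. By Claim \ref{omni} there are $O(n^{2-\min\{2,\rho\}})$ choices for $T\in\cF$. For each, the consistent placements have total weight $O(n^{\rho-v})$. The total is thus $O(n^{\max\{2,\rho\}-v})$. In (a), $v=3$ and $\rho\le2$. In (b), $v=(f-2)s+\delta(\cS)$, and Claim \ref{sparse}(a) applies.
\end{proof}

Two edges of $G$ in one hyperedge span at least three vertices, not all roots, so Claim \ref{spread}(a) gives (M3) for them. For $T\in\cF$ and an edge of $G$, the edge prescribes the image of a non-root, so the weight is again $O(1/n)$. No hyperedge contains two members of $\cF$. This proves (M3).

For (M2), start from an edge of $G'$ or a tile of $\cF$. Choose the remaining vertices of an object one at a time, each joined in $R_0$ to all its earlier $G$-neighbors and close to no earlier vertex. There are $\Omega(p^\ell n)$ choices at each of at most $\ell$ steps, so the degree in $\cH_2$ is $\Omega(p^{\ell^2})=\Omega(n^{-\eta})$. An edge of $R$ receives weight $O(1)$ from free tiles and $O(h\log n/n)$ from boosters.

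\subsection{The conflict system $\cC$}\label{conflicts}

A \emph{witness} for a matching of $\cH$ is a dense family consisting of some starter pieces and, for each object of the matching, some tiles from one of its states. Any of these selections may be empty. Let $\cC$ consist of the inclusion-minimal matchings that have a witness. Clearly they have size at most $2t$.

\begin{claim}
Every member of $\cC$ has size at least two.
\end{claim}

\begin{proof}
A family of $s\le2t$ starter pieces has an acyclic incidence graph. If it has $\kappa$ components, then $\delta=s+\kappa$, so it is not dense. Suppose that a single object has a witness. Take a minimal one, consisting of starter pieces $\cS_0$ and tiles $\cS_1$ of the object. By the previous remark and Claim \ref{sparse}(a), both are nonempty. By Claim \ref{dense}(b), each component of $\cS_0$ shares at least three vertices with $\cS_1$, and these are pairwise close. This is impossible for a free tile. For a booster it makes every shared vertex a root, contrary to Claim \ref{sparse}(b).
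\end{proof}

\subsubsection{Proving condition (M4)}

Fix $M=\{O_1,\dots,O_i\}$ with $1\le i<j$. For each conflict $\{O_1,\dots,O_j\}$, choose a minimal witness $\cS=\cS_0\cup\cS_1\cup\dots\cup\cS_j$, where $\cS_0$ comes from the starter and $\cS_k$ comes from $O_k$. No proper subfamily of $\cS$ is dense. By minimality of the conflict, $\cS_1,\dots,\cS_j$ are nonempty.

Let $\cS'$ consist of $\cS_1,\dots,\cS_i$ and the components of $\cS_0$ that share a vertex with them. Given $M$, there are $O(1)$ choices for $\cS'$. Suppose $\cS_0$ has $\kappa$ other components. Each can be chosen in $O(n)$ ways and has $\delta\ge2$. Put $s=|\cS_{i+1}|+\dots+|\cS_j|$. By the definition of $\delta$, the number of vertices of $\cS$ outside $\cS'$ and these components is at most
\[\delta(\cS)-\delta(\cS')-2\kappa+(f-2)s.\]
Once these vertices are chosen, there are $O(1)$ choices for $\cS_{i+1},\dots,\cS_j$. By Claim \ref{spread}(b), the products $w(O_{i+1})\cdots w(O_j)$ then sum to $O(n^{-(f-2)s})$. So witnesses with given values of these bounded parameters contribute
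\[O\big(n^{\delta(\cS)-\delta(\cS')-\kappa}\big)\]
to $w_j(M)$. By Claim \ref{dense}(a) this is $O(1)$, and it is $O(1/n)$ unless $i=1$ and $\cS_0=\emptyset$.

It remains to treat $j=2$ with $\cS_0=\emptyset$. By Claims \ref{dense}(b) and \ref{sparse}(b), the object $O_2$ then contains three vertices of $O_1$, not all of them roots of $O_2$. By Claim \ref{spread}(a), such objects have total weight $O(1/n)$. This proves (M4).

\medskip
Lemma \ref{weighted} now gives a matching that covers $P$ and has no witness. It contains one booster for each $T\in\cF$. Its free tiles and off states decompose $(G'\cup R)-L$ for some $L\subseteq R$. Since $G'$ and $R$ are divisible, so is $L$. By Claim \ref{omni}, some $\cF_L\subseteq\cF$ decomposes $A\cup L$. Switch the boosters of the tiles in $\cF_L$ to their on states. By \eqref{exchange}, we obtain a tile decomposition of $G-J$. Together with the starter pieces, it satisfies the hypotheses of Claim \ref{good}. This proves Lemma \ref{complete}, and with Claim \ref{half} it proves Theorem \ref{main}. \qed

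\section{Proof of Theorem \ref{exact}}\label{pexact}

Let $n=tr-1$. By Theorem \ref{main}, the odd Ramsey number is $r$ or $r+1$.

Suppose first that $r$ colors suffice. Then \eqref{lower} is an equality, for $Y$ as well as for $X$. So every pair on one side agrees at exactly $t-1$ vertices. Also, every vertex has degree $t-1$ in one color and degree $t$ in all the others. Suppose $y,y'$ agree at $x$ and at $x'$ in different colors. Then $x,x'$ form a bad copy with $y,y'$ and any $t-2$ vertices at which $x,x'$ agree. Hence, within a color class, two vertices with a common neighbor have exactly $t-1$ common neighbors.

Consider a component of a color class, and write $\Gamma(x)$ for neighborhoods in it. If some $x$ has degree $t-1$, then every vertex at distance two from $x$ is adjacent to all of $\Gamma(x)$. So the vertices of $\Gamma(x)$ have the same neighborhood, which has size $t-1$ because $|\Gamma(x)|\ge2$. The same argument applied to a vertex of $\Gamma(x)$ shows that the component is $K_{t-1,t-1}$.

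Otherwise the component is $t$-regular. Counting paths of length two, a vertex $x$ has $t$ vertices at distance two. Each of them misses one vertex of $\Gamma(x)$, and each vertex of $\Gamma(x)$ misses one of them. Any two of them therefore have $t-2\ge1$ common neighbors in $\Gamma(x)$, and so must share their one neighbor outside $\Gamma(x)$. Thus the component has $t+1$ vertices on each side.

The components $K_{t-1,t-1}$ of all colors partition $X$, so $t-1$ divides $n$. There are $n/(t-1)<2r$ of them, so some color has $b\le1$ of them. That color class spans $X$, which gives $n\equiv(t-1)b\equiv-2b\pmod{t+1}$, as required.

Conversely, suppose that $t-1$ divides $n$ and $n\equiv(t-1)b\pmod{t+1}$ with $b\in\{0,1\}$. Put $m=n/(t-1)-rb\ge0$. Since $r\equiv-n-1\pmod{t+1}$,
\[(t-1)m\equiv n(1-r)\equiv n(n+2)\equiv0\pmod{t+1}.\]
So $m$ is a multiple of $g=(t+1)/\gcd(t-1,t+1)$. Give each color $b$ copies of $F_1$, and spread $m$ further copies evenly in bundles of $g$. Assign one position to each vertex. This plan satisfies Claim \ref{plan} with $q=1$, and Lemma \ref{complete} shows that $r$ colors suffice. \qed

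\section{Proof of Theorem \ref{hyp}}\label{phyp}

Let the parts of the host be $X_1,\dots,X_k$. Copies of $\cK_{1,\dots,1,2,t}$ correspond to copies of $K_{2,t}$ in the link of a set $Z$ of $k-2$ vertices from distinct parts. Each such link is a $K_{n,n}$, so \eqref{lower} gives the lower bound.

For the upper bound we lengthen the transversal tiles of \cite{CHHSZ}. Take disjoint color sets with $|N_1|=\lceil n/t\rceil$ and $|N_2|=\lceil n^{1-\eta}\rceil$, where $\eta$ comes from Lemma \ref{weighted} for a large $\ell=\ell(k,t)$. Implicit constants may now depend on $k$. Put $m=k+t-1$. A \emph{tile} consists of a color in $N_1$ and distinct vertices $x_{i,1},\dots,x_{i,m}\in X_i$ for each $i$. Its edges are the sets $\{x_{1,s_1},\dots,x_{k,s_k}\}$ with $s_1,\dots,s_k$ distinct. A \emph{piece} is a tile, or a single edge with a color in $N_2$. As before, $V(T)$ includes the color $c$ of $T$. The \emph{shadow} of a piece consists of the following $k$-sets:
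\begin{itemize}
\item its edges $e$;
\item the sets $(e\setminus\{v\})\cup\{c\}$ with $v\in e$;
\item the sets $(e\cup e')\setminus\{v\}$, where $e,e'$ are edges with $|e\cap e'|=k-1$ and $v\in e\cap e'$.
\end{itemize}
Put $\delta(\cS)=|V(\cS)|-(k-2)-\sum_{T\in\cS}(|V(T)|-k)$. Call $\cS$ \emph{linear} if any two of its pieces share at most $k-1$ vertices, and define \emph{dense} as before. Claim \ref{dense}(a) holds with the same proof.

The link of $Z$ in a piece is empty, a single edge, or $K_{t+1,t+1}$ minus a perfect matching. Pieces with disjoint shadows have links with disjoint shadows. For pieces containing $Z$, the present $\delta$ and linearity agree with those of Section \ref{pmain} applied to the sets $V(T)\setminus Z$. These sets may contain vertices outside the link graphs, which does not affect the proof of Claim \ref{good}. It therefore suffices to cover all edges by pieces with disjoint shadows and no dense subfamily.

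Let $\cH_1$ consist of the shadows of tiles and $\cH_2$ of the shadows of the other pieces. Let $P$ be the edge set of the host, and let $Q$ and $R$ contain the remaining vertices of $\cH_1$ and $\cH_2$, respectively. A tile has $a=m!/(t-1)!$ edges. For each $i$, its shadow has $a/t$ sets of the second kind missing $X_i$, out of $n^{k-1}|N_1|$ possible. For $i\ne i'$, it has $a/2$ sets of the third kind meeting $X_i$ twice and missing $X_{i'}$, out of $n^{k-2}\binom n2$ possible. All these proportions are $(1+O(1/n))a/n^k$. By symmetry, every member of $P\cup Q$ lies in $(1+O(1/n))d$ tile shadows, for some $d=\Theta(n^{km+1-k})$.

Give tiles weight $1/d$ and the other pieces weight $1/n$. Then (M1) and (M2) hold. Every piece has weight $\Theta(n^{k-|V(T)|})$, and two distinct $k$-sets span at least $k+1$ vertices, so (M3) holds. Let $\cC$ consist of the minimal dense families with disjoint shadows. Counting the vertices of $\cS$ outside $V(M)$ shows that conflicts $\cS\supset M$ with a given value of $\delta$ contribute $O(n^{\delta(\cS)-\delta(M)})$ to $w_j(M)$. By Claim \ref{dense}(a) this is $O(1)$, and it is $O(1/n)$ if $|M|\ge2$. Two pieces with $\delta=2$ share $k$ vertices and so are not dense. Hence the bound is also $O(1/n)$ when $j=2$, and (M4) holds. Lemma \ref{weighted} gives the required coloring with $|N_1|+|N_2|$ colors. \qed

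\end{document}
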